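\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{remas}[subsection]{Remarks}
\newtheorem{exas}[subsection]{Examples}
\numberwithin{equation}{subsection}

\newcommand{\mA}{{\mathbb A}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mE}{{\mathbb E}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mI}{{\mathbb I}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ok}{{\overline k}}
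\newcommand{\Ql}{{\overline{\mathbb Q}_\ell}}
\newcommand{\rH}{{\rm H}}
\newcommand{\rR}{{\rm R}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\id}{{\rm id}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}

\title{Gowers norms and wild monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}
We prove an inverse theorem for the Gowers norms of trace functions on any connected commutative algebraic group
over any finite field $\mF_q$, with no condition on the characteristic $p$ or on the ramification.
Fouvry, Kowalski and Michel had treated the affine line over a prime field of large characteristic.
We attach to a lisse sheaf a {\em degree}, by means of a canonical filtration of the fundamental group.
For a geometrically irreducible sheaf of weight $0$ and large $q$, the $U^{d+1}$-norm of the trace function is bounded
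below if the degree is at most $d$, and is $O(q^{-1/2^{d+1}})$ otherwise.
We determine the irreducible sheaves of finite degree on every such group. On affine spaces, we describe those of degree
at most $d$ by explicit {\em Lang torsors}. They can have rank greater than one and non-abelian monodromy,
and are algebraic counterparts of nilsequences.

\section{Introduction}

\subsection{}\label{intro1}
This article determines which trace functions over finite fields fail to be uniform in the sense of Gowers.
We work on an arbitrary connected commutative algebraic group, and make no assumption on the field or on the order of the norm.
Characters apart, all the obstructions to uniformity come from wild monodromy.

\subsection{}\label{intro2}
Let $k$ be a finite field of characteristic $p$ with $q$ elements, $G$ a smooth connected commutative algebraic group over $k$,
$V$ a dense open subscheme of $G$ and $d\geq 1$ an integer. Let $\cF$ be a lisse $\Ql$-sheaf on $V$, geometrically irreducible
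and pure of weight $0$, and let $t_\cF\colon G(k)\rightarrow \mC$ be its trace function, extended by zero.
The inverse problem for the Gowers norm $\|t_\cF\|_{U^{d+1}}$ (cf. \ref{gowers}) has two parts~:
\begin{itemize}
\item[(A)] to decide from the geometry of $\cF$ whether this norm is small~;
\item[(B)] to list the sheaves for which it is not.
\end{itemize}
Fouvry, Kowalski and Michel solved both for $G=\mA^1$, $k=\mF_p$ and $p>d+1$ (\cite{fkm} 1.4). In that case, either $t_\cF$ is
proportional to $\exp(2\pi iP(x)/p)$ for a polynomial $P$ of degree $\leq d$, or $\|t_\cF\|_{U^{d+1}}^{2^{d+1}}\leq C/p$,
where $C$ depends only on $d$ and on the conductor of $\cF$. They removed the restrictions on $k$ and $p$ for tame sheaves
(loc. cit. 1.6), and left the wild case open. They also suggested looking for an inverse theorem at the level of sheaves
(loc. cit. \S~2).

Two other results bear on the problem. The quantitative sheaf theory of Sawin bounds the complexity of the sheaves that compute
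Gowers norms on commutative groups (\cite{qst} \S~7). It controls the constants, but does not say when the main term vanishes.
By the inverse theorem of Tao and Ziegler \cite{tz}, a bounded function on $k^n$ of large Gowers norm correlates with a
non-classical polynomial on the $\mF_p$-vector space $k^n$. Such polynomials are in general not trace functions of bounded
complexity, so the Riemann hypothesis does not bound this correlation.

\subsection{}\label{intro3}
Our main tool measures the failure of the K\"unneth formula for fundamental groups in characteristic $p$.
Put $\Pi=\pi_1(G_\ok,0)$. For $j\geq 1$, consider the elements of $\pi_1(G^j_\ok,0)$ that are killed by each of the $j$ projections
$G^j\rightarrow G^{j-1}$. Their images by the sum morphism $G^j\rightarrow G$ form a closed normal subgroup $\Pi_j$ of $\Pi$.
These subgroups decrease and satisfy $[\Pi_i,\Pi_j]\subset \Pi_{i+j}$ \eqref{fil2}.
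We say that $\cF$ has {\em degree $\leq d$} if it extends to a lisse sheaf on $G$ on which $\Pi_{d+1}$ acts trivially.

We prove in \ref{cube2} that this condition holds if and only if the sheaf computing the $U^{d+1}$-norm has a non-zero
geometric invariant. This is the inverse theorem at the level of sheaves. It leads to the following answer to (A), where $r$ is
the rank of $\cF$ and $t_m$ is its trace function over the extension of degree $m$ of $k$ \eqref{norm2}~:
\begin{itemize}
\item[(i)] if $\cF$ does not have degree $\leq d$, then $\|t_m\|_{U^{d+1}}^{2^{d+1}}=O(q^{-m})$~;
\item[(ii)] if $\cF$ has degree $\leq d$, then $\liminf_m\|t_m\|_{U^{d+1}}\geq r^{1-2^{d+1}}$.
\end{itemize}
The exponent in (i) cannot be improved in general. For $G=\mA^n$, the constants depend only on $n$, $d$ and the complexity
of $\cF$, and not on the field or its characteristic \eqref{norm4}.

\subsection{}\label{intro4}
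We turn to (B). We prove in \ref{sh2} that $\cF$ has finite degree if and only if it is geometrically the tensor product of a
multiplicative sheaf of rank $1$ and of a lisse sheaf with finite $p$-group monodromy coming from the maximal unipotent quotient
of $G$. On a torus or an abelian variety, characters are therefore the only obstruction to uniformity of any order.

For $G=\mA^n$, we obtain a complete list in each degree. For $a\in \mN^n$, let $s(a)$ be the sum of the digits in base $p$ of the
coordinates of $a$. Let $A$ be a finite ring, not necessarily commutative, with a multiplicative filtration by ideals
$A=A_0\supset A_1\supset\dots\supset A_{d+1}=0$ such that $p\in A_{p-1}$.
Choose finitely many elements $D_a\in A_{s(a)}\otimes W(\ok)$, with $a\not=0$. The equation
\begin{equation}\label{intro4a}
\varphi(y)=\Bigl(1+\sum_aD_a[x^a]\Bigr)\,y,
\end{equation}
where $\varphi$ is the Frobenius of Witt vectors and $[\ ]$ is the Teichm\"uller lift, defines a torsor over $\mA^n_\ok$ under the
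finite $p$-group $1+A_1$. We prove that {\em an irreducible sheaf has degree $\leq d$ if and only if it is trivialized by one of
these torsors} \eqref{sh3}. In fact we determine the group $\Pi/\Pi_{d+1}$ \eqref{aff5}.

In rank $1$, these sheaves are Artin--Schreier--Witt sheaves whose trace functions are non-classical polynomial phases
\eqref{aff7}. For every $p$, there are also sheaves of degree $2$ and rank $p$, and sheaves of degree $4$ and rank $p$ that stay
irreducible on pull-back by every isogeny \eqref{sh4}. These are invisible in \cite{fkm}, because their conductor is at least $p$.
For unipotent groups other than vector groups, we do not give a normal form in each degree.

\subsection{}\label{intro5}
Several ideas are borrowed from elsewhere. The kernels in \ref{intro3} are cross-effects in the sense of Eilenberg and
MacLane \cite{em}. The way in which they produce a filtered group and polynomial maps is modelled on the work of
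Host and Kra \cite{hk} and of Green, Tao and Ziegler \cite{gtz}. The weight $p-1$ given to $p$ is the one found in non-classical
polynomials \cite{tz} and in the $p$-homogeneous filtrations of Candela, Gonz\'alez-S\'anchez and Szegedy \cite{cgs}.
The description of a pro-$p$ Galois group by a universal Frobenius equation follows Abrashkin's nilpotent Artin--Schreier theory
(cf. \cite{abr}), and Rocher \cite{roc} used sums of digits to study Artin--Schreier coverings invariant by translations.
Lemma \ref{laz2} is a special case of results of Lazard \cite{laz}. Finally, the use of generic translates to exclude
singularities, and of a square to save $q^{-1}$ rather than $q^{-1/2}$, goes back to \cite{fkm}.

\subsection{}
Section \ref{not} fixes the notation and collects what we need on polynomial maps and free groups.
The filtration of $\Pi$ is defined in \S~\ref{fil}, and we bound the degree of Lang torsors in \S~\ref{lang}.
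We compute the filtration for affine spaces in \S~\ref{aff}.
The geometric results on $\ell$-adic sheaves are proved in \S~\ref{sh}, and the estimates for Gowers norms in \S~\ref{norm}.

\section{Notation and preliminaries}\label{not}

\subsection{}\label{not1}
Throughout, $k$ is a finite field of characteristic $p$ with $q$ elements, $\ok$ an algebraic closure of $k$, and $\ell\not=p$ a
prime number. We identify $\Ql$ with $\mC$. Sheaves are $\Ql$-sheaves, and homomorphisms of topological groups are continuous.
An {\em algebraic group} always means a smooth, connected and commutative one.
We put $[j]=\{1,\dots,j\}$. For elements $h_1,\dots,h_j$ of an abelian group and $S\subset [j]$, we put $h_S=\sum_{i\in S}h_i$.

\subsection{}\label{not2}
We will use the following standard facts without further comment.
A morphism of smooth connected schemes over $k$ or $\ok$ is surjective on fundamental groups if it is an open immersion, or if it is
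smooth and surjective with geometrically connected fibers. A tensor product of finite dimensional semi-simple representations of a
group in characteristic $0$ is semi-simple. The group $\pi_1(\mA^n_\ok)$ has no non-trivial finite quotient of order prime to $p$.

\subsection{}\label{gowers}
Let $B$ be a finite abelian group, $t\colon B\rightarrow \mC$ a function and $j\geq 2$. We write $\mE$ for averages and
${\sf c}$ for complex conjugation. The {\em Gowers norm} $\|t\|_{U^j}$ is defined by
\begin{equation}\label{gowersa}
\|t\|_{U^j}^{2^j}=\mE_{x\in B,\,h\in B^j}\prod_{S\subset [j]}{\sf c}^{\,j-|S|}\,t(x+h_S).
\end{equation}
It is a norm, bounded by the supremum norm. It is unchanged by complex conjugation and by pull-back along a surjective
homomorphism. For functions $t_S$ $(S\subset [j])$, we have the Gowers--Cauchy--Schwarz inequality (\cite{tv} \S~11.1)
\begin{equation}\label{gowersb}
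\Bigl|\mE_{x,h}\prod_{S\subset [j]}t_S(x+h_S)\Bigr|\leq \prod_{S\subset [j]}\|t_S\|_{U^j}.
\end{equation}

\subsection{}\label{word}
We define words $\omega_j$ in letters $y_S$ $(S\subset [j])$ by $\omega_0=y_\emptyset$ and
\[
\omega_j((y_S))=\omega_{j-1}((y_{S\cup\{j\}})_{S\subset [j-1]})\cdot \omega_{j-1}((y_S)_{S\subset [j-1]})^{-1}.
\]
Induction on $j$ gives the following properties~:
\begin{itemize}
\item[(a)] The word $\omega_j$ begins with $y_{[j]}$, and each $y_S$ occurs in it exactly once, with exponent $(-1)^{j-|S|}$.
\item[(b)] If, for some $i\in [j]$, we have $y_S=y_{S-\{i\}}$ for all $S$, then $\omega_j((y_S))=1$.
\end{itemize}
For a map $f$ from an abelian group $B$ to a group and $b\in B$, we put $\partial_bf(a)=f(a+b)f(a)^{-1}$. Then
\begin{equation}\label{worda}
\partial_{b_j}\cdots\partial_{b_1}f(a)=\omega_j\bigl((f(a+b_S))_{S\subset [j]}\bigr).
\end{equation}

\subsection{}\label{poly}
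A {\em filtration} of a group $\Gamma$ is a sequence of normal subgroups $\Gamma=\Gamma_1\supset \Gamma_2\supset\cdots$ such that
$[\Gamma_i,\Gamma_j]\subset \Gamma_{i+j}$. It has {\em length $\leq d$} if $\Gamma_{d+1}=1$. It is {\em $p$-homogeneous} if
$\gamma^p\in \Gamma_{j+p-1}$ for all $j\geq 1$ and $\gamma\in \Gamma_j$.
A map $f\colon B\rightarrow \Gamma$ is {\em polynomial} if $\partial_{b_j}\cdots\partial_{b_1}f$ takes values in $\Gamma_j$ for all
$j\geq 1$ and all $b_1,\dots,b_j\in B$. If the filtration has length $\leq d$, every polynomial map $f\colon \mZ\rightarrow \Gamma$
with $f(0)=1$ has a Taylor expansion (\cite{gtz} Appendix B)
\begin{equation}\label{polya}
f(t)=\gamma_1^{\binom t1}\gamma_2^{\binom t2}\cdots \gamma_d^{\binom td},\qquad \gamma_i\in \Gamma_i.
\end{equation}

\begin{lem}\label{period}
Let $f$ be a map from $\mZ$ to a group and $d\geq 0$. Assume that $\partial_1^{d+1}f=1$ and that $\partial_1f$ takes values in a
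subgroup of finite exponent $M$. Then $f(t+M^d)=f(t)$ for all $t$.
\end{lem}

The case $d=0$ is clear. For $d\geq 1$, the map $\partial_1f$ has period $P=M^{d-1}$ by induction.
Hence $c=f(t)^{-1}f(t+P)$ does not depend on $t$. It is conjugate to $f(P)f(0)^{-1}$, which is a product of values of $\partial_1f$.
So $c^M=1$ and $f(t+MP)=f(t)c^M=f(t)$.

\subsection{}\label{laz1}
Let $d\geq 1$. A {\em filtered ring of length $\leq d$} is a finite associative ring $A$ with two-sided ideals
$A=A_0\supset A_1\supset\cdots$ such that
\[
A_iA_j\subset A_{i+j},\qquad A_{d+1}=0,\qquad p\in A_{p-1}.
\]
The quotients $A_j/A_{j+1}$ are then killed by $p$, and the subgroups $1+A_j$ form a filtration of the finite $p$-group $1+A_1$.

Let $I$ be a finite set and $w_i$ $(i\in I)$ integers with $1\leq w_i\leq d$. In the free associative algebra
$\mZ_p\langle X_i\,;\, i\in I\rangle$, we give the monomial $p^\nu X_{i_1}\cdots X_{i_m}$ the {\em weight}
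$\nu(p-1)+w_{i_1}+\dots+w_{i_m}$. We denote by $A^I$ the quotient by the span of the monomials of weight $>d$, and by $A^I_j$ the
span of the monomials of weight $\geq j$. This is a filtered ring of length $\leq d$. In weights $\leq d$, its graded ring
coincides with $\mF_p[\varpi]\langle X_i\rangle$, where $\varpi$ is the class of $p$.
We denote by $\Phi_I$ the free pro-$p$-group on generators $\xi_i$ $(i\in I)$, and by $\mu_I\colon \Phi_I\rightarrow 1+A^I_1$ the
homomorphism sending $\xi_i$ to $1+X_i$.

\begin{lem}[cf. \cite{laz} II \S~3.2]\label{laz2}
With the notation of \eqref{laz1}, let $\Gamma$ be a finite $p$-group with a $p$-homogeneous filtration of length $\leq d$, and
$f\colon \Phi_I\rightarrow \Gamma$ a homomorphism such that $f(\xi_i)\in \Gamma_{w_i}$ for all $i$. Then
$\ker(\mu_I)\subset \ker(f)$.
\end{lem}

Since $\ker(\mu_I)$ is open, it is enough to consider an element $y\in \ker(\mu_I)$ of the abstract group generated by the $\xi_i$.
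Both $\mu_I$ and $f$ kill the commutators of length $d+1$. By Hall's basis theorem, we may therefore assume that
$y=\prod_c c^{n_c}$ is an ordered product of integral powers of the basic commutators $c$ of length $\leq d$.
Let $w(c)$ be the sum of the weights of the letters of $c$, and $L_c\in \mF_p\langle X_i\rangle$ the Lie monomial corresponding
to $c$. The $L_c$ are linearly independent. We refer to (\cite{bou} \S\S~2.11, 3.1 and 5.4) for these facts.
None of the $L_c$ involves a monomial $X_i^p$, because a non-zero Lie monomial in one letter has length $1$.

Let $\lambda$ be the minimum of the numbers $w(c)+(p-1)v_p(n_c)$. If $\lambda>d$, then $f(y)=1$ by $p$-homogeneity.
Assume that $\lambda\leq d$. Fix $c$ with $n_c\not=0$, put $w=w(c)$, and write $n_c=p^\nu m$ with $m$ prime to $p$.
The element $Z=\mu_I(c)-1$ lies in $A^I_w$, and its class in weight $w$ is $L_c$.
As $v_p\binom{n_c}i\geq \nu-v_p(i)$, the term $\binom{n_c}iZ^i$ of $(1+Z)^{n_c}-1$ has weight at least
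\[
w+(p-1)\nu+\bigl((i-1)w-(p-1)v_p(i)\bigr).
\]
The last bracket is $\geq 0$, and it vanishes only if $i=1$, or if $w=1$ and $i=p$.
Hence $\mu_I(c^{n_c})-1$ lies in $A^I_{w+(p-1)\nu}$. Its class in that weight is $m\varpi^\nu L_c$, plus possibly a multiple of
$\varpi^{\nu-1}X_j^p$ when $c=\xi_j$ and $\nu\geq 1$. The class of $\mu_I(y)-1$ in weight $\lambda$ is the sum of these classes
over the $c$ that realize the minimum. It is not zero by the independence properties above, which contradicts $\mu_I(y)=1$.

\section{The degree filtration}\label{fil}

\subsection{}\label{fil1}
In this section, $G$ is an algebraic group over $\ok$. Fundamental groups are based at the origin, and we put
$\Pi=\Pi(G)=\pi_1(G)$. We denote by $e_i$ the endomorphism of a power of $G$ that replaces the coordinate of index $i$ by $0$, and
by $\sigma$ the sum of all the coordinates. For $S\subset [j]$, we denote by $\sigma_S\colon G^j\rightarrow G$ the morphism
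$h\mapsto h_S$. For $j\geq 1$, we put
\begin{equation}\label{fil1a}
K_j=\bigcap_{1\leq i\leq j}\ker\bigl(e_{i*}\colon \pi_1(G^j)\rightarrow \pi_1(G^j)\bigr),\qquad \Pi_j=\Pi_j(G)=\sigma_*(K_j).
\end{equation}
If $S\not=[j]$, then $\sigma_S=\sigma_S\circ e_i$ for some $i$, so $\sigma_{S*}$ kills $K_j$.

We consider an element $a\in \mZ^m$ as the homomorphism $G^m\rightarrow G$, $x\mapsto \sum_ia_ix_i$. To $\alpha\in \pi_1(G^m)$ we
attach the map
\begin{equation}\label{fil1b}
f_\alpha\colon \mZ^m\rightarrow \Pi,\qquad a\mapsto a_*(\alpha).
\end{equation}

\begin{prop}\label{fil2}
{\rm (i)}\ The $\Pi_j$ form a filtration of $\Pi$ by closed subgroups.

{\rm (ii)}\ For every $\alpha\in \pi_1(G^m)$, the map $f_\alpha$ is polynomial.

{\rm (iii)}\ Assume that $G=G_0\otimes_k\ok$ for an algebraic group $G_0$ over $k$. Let $\alpha\in \pi_1(G_0^m)$, and define
$f_\alpha\colon \mZ^m\rightarrow \pi_1(G_0)$ as in \eqref{fil1b}. Then $\partial_{b_j}\cdots \partial_{b_1}f_\alpha$ takes values in
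$\Pi_j$ for all $j\geq 1$ and $b_1,\dots,b_j\in \mZ^m$.
\end{prop}

We index the coordinates of $G^{1+j}$ by $0,\dots,j$, and first prove the following statement~:

$(*)$\ If $\beta\in \pi_1(G^{1+j})$ is killed by $e_{1*},\dots,e_{j*}$, then $\sigma_*(\beta)\in \Pi_j$.

Let $u\colon G^{1+j}\rightarrow G^j$ be the morphism $(x_0,\dots,x_j)\mapsto (x_0+x_1,x_2,\dots,x_j)$.
We have $e_1u=ue_0e_1$, and $e_iu=ue_i$ for $i\geq 2$. So $u_*(\beta)\in K_j$, and $(*)$ follows as $\sigma u=\sigma$.

(i) The subgroup $K_j$ is compact and normal, and $\sigma_*$ is surjective since $\sigma$ has a section. Hence $\Pi_j$ is closed and
normal. We have $\Pi_1=\Pi$, and $\Pi_{j+1}\subset \Pi_j$ by $(*)$. Let $\alpha\in K_i$ and $\beta\in K_j$, and push them to
$\pi_1(G^i\times G^j)$ by the inclusions of the two factors. Each $e_{t*}$ $(1\leq t\leq i+j)$ kills one of them.
So their commutator lies in $K_{i+j}$, and its image by $\sigma_*$ is $[\sigma_*\alpha,\sigma_*\beta]$.

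(ii) Let $\beta$ be the image of $\alpha$ by $(a,b_1,\dots,b_j)\colon G^m\rightarrow G^{1+j}$. For $S\subset [j]$, let $\beta_S$ be
the image of $\beta$ by the composite of the $e_i$ for $i\in [j]-S$. Then $\sigma_*(\beta_S)=f_\alpha(a+b_S)$, and
$e_{i*}(\beta_S)=\beta_{S-\{i\}}$ for $i\in [j]$. By \ref{word}(b), the element $\beta'=\omega_j((\beta_S))$ is killed by
$e_{1*},\dots,e_{j*}$. By \eqref{worda}, we have $\sigma_*(\beta')=\partial_{b_j}\cdots \partial_{b_1}f_\alpha(a)$.
We conclude by $(*)$.

(iii) We define $\beta'\in \pi_1(G_0^{1+j})$ in the same way. As it is killed by $e_{1*}$, its image in the Galois group of $\ok/k$ is
trivial. So it lies in $\pi_1(G^{1+j})$, and $(*)$ applies.

\begin{defi}\label{fil3}
Let $d\geq 0$. A homomorphism defined on $\Pi$, or the torsor that it defines, has {\em degree $\leq d$} if it is trivial on
$\Pi_{d+1}$. Its {\em degree} is the smallest such $d$, and is infinite if there is none.
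\end{defi}

\begin{lem}\label{fil4}
A homomorphism $\chi$ from $\Pi$ to an abelian group, written additively, has degree $\leq d$ if and only if
\[
\sum_{S\subset [d+1]}(-1)^{d+1-|S|}\,\chi\circ \sigma_{S*}=0\quad \text{on }\pi_1(G^{d+1}).
\]
\end{lem}

By \ref{word}(a) and \ref{fil2}(ii), the values of this sum lie in $\chi(\Pi_{d+1})$. On $K_{d+1}$, the sum is equal to
$\chi\circ \sigma_*$. So its image is exactly $\chi(\Pi_{d+1})$.

\begin{lem}\label{fil5}
Let $u\colon G\rightarrow G'$ be a homomorphism of algebraic groups. Then $u_*(\Pi_j(G))\subset \Pi_j(G')$, with equality if $u$ is
smooth and surjective with connected kernel.
\end{lem}

The inclusion is clear. Under the additional assumption, an element $\alpha'\in K_j(G')$ lifts to $\alpha\in \pi_1(G^j)$.
Let $\alpha_S$ be the image of $\alpha$ by the composite of the $e_i$ for $i\in [j]-S$. Then $\omega_j((\alpha_S))$ lies in $K_j(G)$
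by \ref{word}(b), and it lifts $\alpha'$ by \ref{word}(a).

\begin{prop}\label{fil6}
Assume that $G$ is killed by $p$. Then, for every $d$, the filtration induced on $\Gamma=\Pi/\Pi_{d+1}$ is $p$-homogeneous.
\end{prop}

We prove by descending induction on $j$ that $\gamma^p\in \Gamma_{j+p-1}$ for $\gamma\in \Gamma_j$. This is clear for $j>d$.
Let $\gamma$ be the class of $\sigma_*(\alpha)$, with $\alpha\in K_j$, and for $t\in \mZ$, let $f(t)\in \Gamma$ be the class of
$f_\alpha(t,1,\dots,1)$. We have $f_\alpha(a)=1$ as soon as a coordinate of $a$ is divisible by $p$. In particular,
$f(0)=f(p)=1$, while $f(1)=\gamma$. If $\delta_1,\dots,\delta_j$ is the canonical basis of $\mZ^j$, we also get from \ref{word}(a) that
\[
f_\alpha(t,1,\dots,1)=\partial_{\delta_j}\cdots\partial_{\delta_2}f_\alpha(t\delta_1).
\]
By \ref{fil2}(ii), the differences of order $i\geq 1$ of $f$ therefore take values in $\Gamma_{i+j-1}$. These subgroups form a
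filtration of $\Gamma_j$, for which $f$ is polynomial. Its expansion \eqref{polya} at $t=p$ reads
\[
1=\gamma^p\,\gamma_2^{\binom p2}\cdots \gamma_{p-1}^{\binom p{p-1}}\,\gamma_p,\qquad \gamma_i\in \Gamma_{i+j-1}.
\]
The last factor lies in $\Gamma_{j+p-1}$. So do the middle factors, by the induction hypothesis, since their exponents are divisible
by $p$. The proposition follows.

\section{Lang torsors}\label{lang}

\subsection{}\label{lang1}
Let $X$ be a smooth, connected, affine and pointed $\ok$-scheme. We denote by $R_X$ the perfection of its ring of functions, by
$\widetilde R_X$ the union of the rings $R_Y$ for the pointed connected finite \'etale Galois coverings $Y$ of $X$, and by
$\ev\colon \widetilde R_X\rightarrow \ok$ the evaluation at the base point. The group $\pi_1(X)$ acts on $\widetilde R_X$, and these
constructions are functorial for pointed morphisms. The endomorphism $\zeta\mapsto \zeta^p-\zeta$ of $\widetilde R_X$ is surjective
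with kernel $\mF_p$. For $f\in R_X$, we choose $\zeta$ with $\zeta^p-\zeta=f$ and put $\chi_f(\alpha)=\alpha(\zeta)-\zeta$.
By Artin--Schreier theory, every homomorphism $\pi_1(X)\rightarrow \mF_p$ is of the form $\chi_f$, with $\ev(f)=0$.

\subsection{}\label{lang2}
Let $A$ be a filtered ring \eqref{laz1}. For a perfect $\mF_p$-algebra $R$, we put $A(R)=A\otimes_{\mZ_p}W(R)$ and
$A_j(R)=A_j\otimes_{\mZ_p}W(R)$. We denote by $\varphi$ the automorphism of $A(R)$ induced by the Frobenius of $R$.
As $W(R)$ is flat over $\mZ_p$, the $A_j(R)$ are ideals of $A(R)$, with quotients $(A_j/A_{j+1})\otimes_{\mF_p}R$.
Writing $A/A_j$ as a sum of cyclic groups, we see that
\begin{equation}\label{lang2a}
\bigl(A(\widetilde R_X)/A_j(\widetilde R_X)\bigr)^{\varphi=1}=A/A_j.
\end{equation}

Let $g\in 1+A_1(R_X)$ be such that $\ev(g)=1$. There is a unique $y\in 1+A_1(\widetilde R_X)$ such that
\begin{equation}\label{lang2b}
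\varphi(y)=gy,\qquad \ev(y)=1.
\end{equation}
Indeed, the first equation is solved modulo the successive $A_j(\widetilde R_X)$ by means of Artin--Schreier equations.
By \eqref{lang2a}, its solutions form one orbit under right multiplication by $1+A_1$, and $\ev$ maps them to $1+A_1$.
The formula $\alpha(y)=y\,\tau_g(\alpha)$ then defines a homomorphism
\begin{equation}\label{lang2c}
\tau_g\colon \pi_1(X)\rightarrow 1+A_1,
\end{equation}
which is functorial in $A$ and in $X$. We call the corresponding torsor over $X$ the {\em Lang torsor} of $g$.

\subsection{}\label{lang3}
Assume that $X=G$ is an affine algebraic group over $\ok$, and let $j\geq 1$. For $u\in A(\widetilde R_G)$ and $T\subset [j]$, we
define elements of $A(\widetilde R_{G^j})$ by
\[
u_T=\sigma_T^*(u),\qquad \Delta_Tu=\sum_{S\subset T}(-1)^{|T|-|S|}u_S.
\]
We use the same notation for functions and for Witt vectors. The $\Delta_Tu$ are characterized by the relations
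$u_S=\sum_{T\subset S}\Delta_Tu$. It follows that
\begin{equation}\label{lang3a}
\Delta_T(uv)=\sum_{T_1\cup T_2=T}\Delta_{T_1}u\cdot\Delta_{T_2}v.
\end{equation}
We say that an element $g$ as in \eqref{lang2} is {\em polynomial} if $\Delta_{[j]}g\in A_j(R_{G^j})$ for all $j\geq 1$.

\begin{prop}\label{lang4}
If $g$ is polynomial, then $\tau_g(\Pi_j)\subset 1+A_j$ for all $j\geq 1$. In particular, if $A$ has length $\leq d$, then $\tau_g$
has degree $\leq d$.
\end{prop}

Let $y$ be the solution of \eqref{lang2b}, and put $\widetilde R=\widetilde R_{G^j}$. We prove by induction on $|T|$ that
$\Delta_Ty\in A_{|T|}(\widetilde R)$ for all $T\subset [j]$. We may assume that $T$ is not empty. We expand
$\varphi(\Delta_Ty)=\Delta_T(gy)$ by \eqref{lang3a}. The terms with $T_2=T$ add up to $g_T\Delta_Ty$. The others lie in
$A_{|T|}(\widetilde R)$, by the assumption on $g$ and the induction hypothesis. Since $\varphi(y_T)=g_Ty_T$, the class of
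$y_T^{-1}\Delta_Ty$ modulo $A_{|T|}(\widetilde R)$ is fixed by $\varphi$. By \eqref{lang2a}, it is equal to its image by $\ev$.
This image is zero, because $\ev(y_S)=1$ for all $S$. This completes the induction.

An element $\alpha\in K_j$ fixes $y_S$ for $S\not=[j]$. Hence
\[
y_{[j]}\bigl(\tau_g(\sigma_*\alpha)-1\bigr)=\alpha(\Delta_{[j]}y)-\Delta_{[j]}y\in A_j(\widetilde R),
\]
and so $\tau_g(\sigma_*\alpha)\in 1+A_j$.

\begin{cor}\label{lang5}
If $G$ is unipotent, every homomorphism $\rho$ from $\Pi$ to a finite $p$-group $\Gamma$ has finite degree.
\end{cor}

Let $A=\mF_p[\Gamma]$. Its augmentation ideal $J$ is nilpotent, and $\Gamma\subset 1+J$. We first filter $A$ by the powers of $J$,
and construct $g$ such that $\tau_g=\rho$. Suppose that $\tau_g\equiv \rho$ modulo $J^i$, which holds for $g=1$ and $i=1$.
Since $1+J^i$ is central in $1+J$ modulo $J^{i+1}$, the map $\tau_g^{-1}\rho-1$ defines a homomorphism $\Pi\rightarrow J^i/J^{i+1}$.
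By \ref{lang1}, it is the Artin--Schreier class of an element $z\in J^i\otimes R_G$ with $\ev(z)=0$.
Then $\tau_{g(1+z)}\equiv \rho$ modulo $J^{i+1}$. We obtain $g$ after finitely many steps.

The translates of a function $f\in R_G$ span a finite dimensional vector space, on which $G(\ok)$ acts by commuting unipotent
operators. So $\Delta_{[j]}f=0$ for all large $j$. Choose $w\geq 1$ such that $\Delta_{[j]}g=0$ for $j>w$.
Then $g$ is polynomial for the filtration $A_j=J^{\lceil j/w\rceil}$, and we conclude by \ref{lang4}.

\section{Degree of Galois torsors over affine spaces}\label{aff}

\subsection{}\label{aff1}
In this section, $G$ is the additive group $\mA^n_\ok$ $(n\geq 1)$, with coordinates $x=(x_1,\dots,x_n)$, and $d\geq 1$ is an integer.
For $a\in \mN^n$, we denote by $s(a)$ the sum of the digits in base $p$ of $a_1,\dots,a_n$. We say that $a$ is {\em primitive} if
$a\notin p\mN^n$, and that a polynomial is {\em reduced} if the exponents of all its monomials are primitive.
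The map $f\mapsto \chi_f$ is an isomorphism from the group of reduced polynomials onto $\Hom(\Pi,\mF_p)$.

If $a=b_1+\dots+b_j$ in $\mN^n$, we denote by $C(b_1,\dots,b_j)$ the coefficient of $h_1^{b_1}\cdots h_j^{b_j}$ in
$(h_1+\dots+h_j)^a$, where each $h_t$ is an $n$-tuple of variables. Legendre's formula gives
\begin{equation}\label{aff1a}
(p-1)\,v_p\bigl(C(b_1,\dots,b_j)\bigr)=s(b_1)+\dots+s(b_j)-s(a).
\end{equation}
Moreover, by inclusion and exclusion,
\begin{equation}\label{aff1b}
\sum_{S\subset [j]}(-1)^{j-|S|}h_S^a=\sum_{\substack{b_1+\dots+b_j=a\\ b_1,\dots,b_j\not=0}}
C(b_1,\dots,b_j)\,h_1^{b_1}\cdots h_j^{b_j}.
\end{equation}

\begin{lem}\label{aff2}
Let $f=\sum_ac_ax^a$ be a non-zero reduced polynomial. The degree of $\chi_f$ is the maximum $w$ of the $s(a)$ for $c_a\not=0$.
\end{lem}

By \ref{fil4}, $\chi_f$ has degree $<j$ if and only if the Artin--Schreier class of $\Delta_{[j]}f$ is trivial.
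By \eqref{aff1a} and \eqref{aff1b}, we have $\Delta_{[j]}x^a=0$ in characteristic $p$ if $j>s(a)$. If $j=s(a)$, we can write $a$ as a
sum of $j$ elements $b_t$ with $s(b_t)=1$, so $\Delta_{[j]}x^a\not=0$. The monomials of $\Delta_{[j]}x^a$ determine $a$, and their
exponents are primitive if $a$ is. Hence $\Delta_{[w+1]}f=0$, while $\Delta_{[w]}f$ is reduced and not zero.

\begin{lem}\label{aff3}
Let $a\in \mN^n-\{0\}$, $j\geq 1$, and let $\nu$ be the smallest integer $\geq 0$ such that $s(a)+\nu(p-1)\geq j$.
Then $\Delta_{[j]}[x^a]\in p^\nu W(R_{G^j})$.
\end{lem}

Let $h_1,\dots,h_j$ be the $n$-tuples of coordinates of $G^j$, and let $z_t$ be the $n$-tuple of Teichm\"uller lifts of the
$p^\nu$-th roots of the components of $h_t$. We have $[h_S^a]\equiv z_S^{p^\nu a}$ modulo $p^{\nu+1}$.
We apply \eqref{aff1b} to the $z_t$ and the exponent $p^\nu a$. As $s(p^\nu a)=s(a)$, all the coefficients have valuation
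$\geq (j-s(a))/(p-1)$ by \eqref{aff1a}, and hence $\geq \nu$.

\subsection{}\label{aff4}
A {\em Lang datum of length $\leq d$} consists of a filtered ring $A$ of length $\leq d$ and of a finite sum
\begin{equation}\label{aff4a}
g=1+\sum_{a\in \mN^n-\{0\}}D_a[x^a],\qquad D_a\in A_{s(a)}(\ok).
\end{equation}
Since $p^\nu A_{s(a)}\subset A_{s(a)+\nu(p-1)}$, the element $g$ is polynomial by \ref{aff3}. So $\tau_g(\Pi_j)\subset 1+A_j$ for all
$j$, and $\tau_g$ has degree $\leq d$ \eqref{lang4}.

We fix a basis of $\ok$ over $\mF_p$. Let $\mI$ be the set of pairs $i=(c,a)$, where $c$ belongs to this basis and $a$ is primitive
with $s(a)\leq d$. We put $w_i=s(a)$ and $\chi_i=\chi_{cx^a}$. For a finite subset $I$ of $\mI$, the ring $A^I$ \eqref{laz1} and the
element
\[
g_I=1+\sum_{i=(c,a)\in I}X_i[cx^a]
\]
form a Lang datum of length $\leq d$. We put $\tau_I=\tau_{g_I}$. For $I\subset I'$, we have transition maps $A^{I'}\rightarrow A^I$
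and $\Phi_{I'}\rightarrow \Phi_I$, which send $X_i$ to $0$ and $\xi_i$ to $1$ for $i\notin I$. Let $\widehat A$ and $\Phi$ be the
projective limits. The $\tau_I$ and the $\mu_I$ define homomorphisms
\[
\tau\colon \Pi/\Pi_{d+1}\rightarrow \widehat A^\times,\qquad \mu\colon \Phi\rightarrow \widehat A^\times.
\]

\begin{teo}\label{aff5}
With the notation of \eqref{aff4}, the homomorphism $\tau$ is injective, and $\Pi/\Pi_{d+1}$ is isomorphic to $\mu(\Phi)$.
\end{teo}

We put $P=\Pi/\Pi_{d+1}$, and denote by $P_j$ the image of $\Pi_j$. The group $P$ is nilpotent and has no non-trivial finite quotient
of order prime to $p$, so it is a pro-$p$-group. We proceed in three steps.

(A) We first choose generators of $P$. By \ref{aff2}, the $\chi_i$ $(i\in \mI)$ form a basis of $\Hom(P,\mF_p)$. They identify the
Frattini quotient of $P$ with the product $\mF_p^{\mI}$. By the same lemma, the characters trivial on $P_w$ are spanned by the
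$\chi_i$ with $w_i<w$. So the image of $P_w$ in $\mF_p^{\mI}$ is the product of the factors with $w_i\geq w$.
For each $w\leq d$, we choose a continuous section of the map from $P_w$ onto this image, sending $0$ to $1$ (\cite{ser} I \S~1.2).
Let $\gamma_i\in P_{w_i}$ be the lift of the $i$-th basis vector by the section of index $w_i$.
Then $\chi_j(\gamma_i)=\delta_{ij}$, the $\gamma_i$ generate $P$ topologically, and every open subgroup contains almost all of them.
Hence there is a surjective homomorphism $\eta\colon \Phi\rightarrow P$ such that $\eta(\xi_i)=\gamma_i$.

(B) We prove that $\ker(\tau\circ\eta)=\ker(\mu)$. Let $J$ be a finite subset of $\mI$. We have $\tau_J(\gamma_i)-1\in A^J_{w_i}$,
and this element vanishes for $i$ outside a finite set $I$. So $X_i\mapsto \tau_J(\gamma_i)-1$ defines a ring homomorphism
$A^I\rightarrow A^J$. Passing to the limit, we get a continuous ring endomorphism $\theta$ of $\widehat A$ such that
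$\theta\circ \mu=\tau\circ \eta$. It is enough to show that $\theta$ is injective.

For $t\geq 0$, let $\fm^{(t)}\subset \widehat A$ be the limit of the ideals $(A^J_1)^t$. It is the closed span of the monomials
$p^\nu X_{i_1}\cdots X_{i_m}$ with $\nu+m\geq t$, and $\fm^{(d+1)}=0$. Modulo $(A^J_1)^2$, the solution of \eqref{lang2b} for $g_J$ is
$1+\sum_{j\in J}X_j\zeta_j$, where $\zeta_j^p-\zeta_j=cx^a$ for $j=(c,a)$ and $\ev(\zeta_j)=0$. Therefore
\[
\tau_J(\alpha)\equiv 1+\sum_{j\in J}\chi_j(\alpha)X_j \pmod{(A^J_1)^2},
\]
and $\theta(X_i)-X_i\in \fm^{(2)}$ for all $i$. It follows that $\theta-\id$ maps $\fm^{(t)}$ into $\fm^{(t+1)}$, as we see on
monomials. So $\theta-\id$ is nilpotent and $\theta$ is bijective.

(C) We prove that $\ker(\mu)\subset \ker(\eta)$. Let $\Gamma$ be a finite quotient of $P$. The image of the filtration of $P$ has
length $\leq d$, and it is $p$-homogeneous by \ref{fil6}. The composite $\Phi\rightarrow \Gamma$ factors through some $\Phi_I$ and
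sends $\xi_i$ into $\Gamma_{w_i}$. It is therefore trivial on $\ker(\mu)$ by \ref{laz2}. As $\Gamma$ is arbitrary, the inclusion follows.

By (B) and (C), we have $\ker(\eta)\subset \ker(\tau\circ\eta)=\ker(\mu)\subset \ker(\eta)$. Both assertions follow.

\begin{cor}\label{aff6}
Let $\Gamma$ be a finite group.

{\rm (i)}\ A homomorphism $\rho\colon \Pi\rightarrow \Gamma$ has degree $\leq d$ if and only if there exists a Lang datum $(A,g)$ of
length $\leq d$ such that $\ker(\tau_g)\subset \ker(\rho)$.

{\rm (ii)}\ There exists a surjective homomorphism $\Pi\rightarrow \Gamma$ of degree $\leq d$ if and only if $\Gamma$ is a $p$-group
that has a $p$-homogeneous filtration of length $\leq d$.
\end{cor}

(i) The condition is sufficient by \ref{aff4}. The closed subgroups $\ker(\tau_I)$ form a decreasing directed family with intersection
$\Pi_{d+1}$ \eqref{aff5}. By compactness, an open subgroup containing $\Pi_{d+1}$ contains one of them.

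(ii) The condition is necessary by \ref{aff5} and \ref{fil6}. Conversely, there are infinitely many $i\in \mI$ with $w_i=1$.
We send finitely many of the corresponding $\xi_i$ to generators of $\Gamma$, and all the other $\xi_i$ to $1$.
By \ref{laz2}, we obtain a surjection $\mu(\Phi)\rightarrow \Gamma$, and we conclude by \ref{aff5}.

\begin{cor}\label{aff7}
For $m\geq 1$, $c\in \ok$ and $a$ primitive, let $\chi_{m,c,a}\colon \Pi\rightarrow \mZ/p^m\mZ\simeq p^{-m}\mZ/\mZ$ be the
Artin--Schreier--Witt character of $[cx^a]\in W_m(R_G)$. The group of characters $\Pi\rightarrow \mQ/\mZ$ of degree $\leq d$ is
generated by the $\chi_{m,c,a}$ such that
\[
s(a)+(m-1)(p-1)\leq d.
\]
\end{cor}

These characters have degree $\leq d$ by \ref{fil4} and \ref{aff3}. Conversely, a non-trivial character $\chi$ of degree $\leq d$ has
order $p^m$ for some $m\geq 1$. By \ref{fil6}, the non-trivial character $p^{m-1}\chi$ has degree $\leq d-(m-1)(p-1)$.
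By \ref{aff2}, it is attached to a reduced polynomial $\sum_ac_ax^a$ whose exponents satisfy the inequality in the statement.
Then $\chi-\sum_a\chi_{m,c_a,a}$ has degree $\leq d$ and is killed by $p^{m-1}$. We conclude by induction on $m$.

\section{Degree of $\ell$-adic sheaves}\label{sh}

\subsection{}\label{sh1}
In this section, $G$ is an algebraic group of dimension $n$ over $\ok$. The {\em degree} of a lisse sheaf on $G$ is the degree of the
corresponding representation of $\Pi$ \eqref{fil3}. A lisse sheaf on a dense open subscheme of $G$ has {\em degree $\leq d$} if it
extends to a lisse sheaf of degree $\leq d$ on $G$. By \ref{fil4}, a lisse sheaf $\cL$ of rank $1$ on $G$ has degree $\leq 1$ if and
only if it is {\em multiplicative}, that is, $\sigma^*\cL\simeq \cL\boxtimes \cL$ on $G^2$.

The connected subgroups $p^NG$ are equal, for large $N$, to a subgroup $H$ such that $pH=H$. The quotient $G^u=G/H$ is killed by a
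power of $p$, so it is the maximal unipotent quotient of $G$. It is trivial if $G$ is semi-abelian. We denote by
$u\colon G\rightarrow G^u$ the projection.

\begin{teo}\label{sh2}
{\rm (i)}\ Let $d\geq 1$. An irreducible lisse sheaf on $G$ has degree $\leq d$ if and only if it is isomorphic to
$\cL\otimes u^*\cG$, where $\cL$ is multiplicative of rank $1$ and $\cG$ is an irreducible lisse sheaf of degree $\leq d$ on $G^u$.

{\rm (ii)}\ A lisse sheaf on $G^u$ has finite degree if and only if its monodromy group is a finite $p$-group.
\end{teo}

Let $\rho$ be an $\ell$-adic representation of $\Pi$ of finite degree. Its image is profinite and nilpotent, so it is the product of a
pro-$p$-group $\Gamma_p$ and of a group $\Gamma_{p'}$ of order prime to $p$. As the image has an open pro-$\ell$-subgroup, $\Gamma_p$
is finite. If $G$ is unipotent, it is an affine space as a scheme, and so $\Gamma_{p'}=1$. With \ref{lang5}, this proves (ii).

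The condition in (i) is sufficient by \ref{fil5}. Assume that $\rho$ is irreducible of degree $\leq d$.
The maximal prime-to-$p$ quotient of $\pi_1(G\times G)$ is the product of those of the two factors (\cite{org} 4.9).
So $K_2$ is trivial in this quotient, and $\Pi\rightarrow \Gamma_{p'}$ has degree $\leq 1$. In particular, $\Gamma_{p'}$ is abelian,
hence central, and it acts by a multiplicative character. After a twist, we may assume that the image of $\rho$ is a finite $p$-group.

By \ref{fil2}(ii) and \ref{period}, there exists $N$ such that $p^NG=H$ and that, for all $\alpha\in \pi_1(G\times G)$, the map
$t\mapsto \rho(f_\alpha(t,1))$ has period $p^N$. Denoting by $m\colon H\times G\rightarrow G$ the addition, we get
\begin{equation}\label{sh2a}
\rho\circ m_*\circ (p^N\times \id)_*=\rho\circ \pr_{2*}\quad\text{on }\pi_1(H\times G).
\end{equation}
Let $H_N$ be the $p^N$-torsion of $H(\ok)$. The isogeny $p^N\colon H\rightarrow H$ is composed of a universal homeomorphism and of an
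\'etale isogeny with kernel $H_N$. The latter defines a surjection $\lambda_N\colon \pi_1(H)\rightarrow H_N$, which is multiplicative.
The image of $(p^N\times \id)_*$ is the kernel of $\lambda_N\circ \pr_{1*}$. By \eqref{sh2a}, $\rho\circ m_*$ therefore factors through
the surjection $\pi_1(H\times G)\rightarrow H_N\times \Pi$. The second factor acts by $\rho$. By Schur's lemma, the first one acts by a
character $\kappa$.

We extend $\kappa$ to a character $\kappa'$ of $H_{2N}$, and let $\chi$ be the pull-back of $\kappa'\circ \lambda_{2N}$ by
$p^N\colon G\rightarrow H$. This is a multiplicative character of $\Pi$. Its restriction to $\pi_1(H)$ is $\kappa\circ \lambda_N$,
because $\lambda_{2N}\circ (p^N)_*=p^N\lambda_{2N}=\lambda_N$. Replacing $\rho$ by $\rho\otimes \chi^{-1}$, we may assume that
$\rho\circ m_*=\rho\circ \pr_{2*}$.

Let $Y$ be the pointed Galois torsor over $G$ defined by $\rho$. We then have an isomorphism of pointed torsors
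$m^*Y\simeq \pr_2^*Y$. It satisfies the cocycle condition, because $H\times H\times G$ is connected. So $Y$ descends along the
$H$-torsor $u$, and $\rho$ comes from a representation of $\pi_1(G^u)$. The latter is irreducible, and it has degree $\leq d$ by
\ref{fil5}.

\begin{cor}\label{sh3}
Let $d\geq 1$. A lisse sheaf on a dense open subscheme of $\mA^n_\ok$ has degree $\leq d$ if and only if it is trivialized by the Lang
torsor of a Lang datum of length $\leq d$ \eqref{aff4}. If it is moreover irreducible, its rank is a power of $p$.
\end{cor}

This follows from \ref{sh2}(ii) and \ref{aff6}(i).

\begin{exas}\label{sh4}
We take $G=\mA^1_\ok$.

(i)\ The Artin--Schreier sheaf of $x^{p^m+1}$ has degree $2$ for every $m\geq 1$ \eqref{aff2}. The sheaf attached to a faithful
character of $\mZ/p^2\mZ$ and to $[x]\in W_2(R_G)$ has degree $p$ \eqref{aff7}.

(ii)\ Let $f_1,f_2$ be reduced polynomials, linearly independent over $\mF_p$, all of whose exponents have the same sum of digits $w$.
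Let $A$ be the ring of $3\times 3$ matrices over $\mF_p$ spanned by $1,E_{12},E_{23}$ and $E_{13}$. We filter it by giving the weight
$w$ to $E_{12}$ and $E_{23}$, and the weight $2w$ to $E_{13}$. Then $g=1+f_1E_{12}+f_2E_{23}$ defines a Lang datum of length $\leq 2w$.
By \ref{aff2}, $\Pi_w$ maps onto the Frattini quotient of the Heisenberg group $1+A_1$, and hence onto this group.
So $\Pi_{2w}$ maps onto its center, and an irreducible representation of dimension $p$ of $1+A_1$ gives a sheaf of degree
exactly $2w$.

For $f_1=x$ and $f_2=cx$ with $c\notin \mF_p$, the degree is $2$. For $f_1=x^{p+1}$ and $f_2=x^{p^2+1}$, it is $4$.
In the second case, the sheaf remains irreducible on pull-back by any isogeny, since the image of an isogeny on fundamental groups
contains $\Pi_2$.
\end{exas}

\subsection{}\label{cube1}
Let $V$ be a dense open subscheme of $G$, $\cF$ an irreducible lisse sheaf of rank $r$ on $V$, and $j\geq 0$.
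For $S\subset [j]$, we denote by $v_S\colon G\times G^j\rightarrow G$ the morphism $(x,h)\mapsto x+h_S$. We put $\cF_S=\cF$ if $j-|S|$
is even and $\cF_S=\cF^\vee$ otherwise. The {\em cube sheaf} of order $j$ of $\cF$ is
\begin{equation}\label{cube1a}
\cC_j(\cF)=\bigotimes_{S\subset [j]}v_S^*\cF_S\qquad \text{on}\quad V^{[j]}=\bigcap_{S\subset [j]}v_S^{-1}(V).
\end{equation}
The scheme $V^{[j]}$ is open and dense in $v_S^{-1}(V)\simeq V\times G^j$. So each factor is irreducible, and $\cC_j(\cF)$ is
semi-simple.

\begin{teo}\label{cube2}
We keep the assumptions of \eqref{cube1}, and let $d\geq 0$. Then $\cF$ has degree $\leq d$ if and only if
$\rH^0(V^{[d+1]},\cC_{d+1}(\cF))\not=0$.
\end{teo}

We put $T=[d+1]$. Assume first that $\cC_{d+1}(\cF)$ has a non-zero section. It defines a non-zero, hence injective, morphism
$v_T^*\cF^\vee\rightarrow \bigotimes_{S\not=T}v_S^*\cF_S$. The target is lisse on $\Omega=\bigcap_{S\not=T}v_S^{-1}(V)$, so the source
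extends to a lisse sheaf $\cE$ on $\Omega$. Let $z\in G(\ok)$. We choose $h\in G^{d+1}(\ok)$ such that $z-h_S\in V$ for all non-empty
$S\subset T$. The morphism $x\mapsto (x-h_T,h)$ is a section of $v_T$, and it maps a neighborhood of $z$ into $\Omega$.
The pull-back of $\cE$ by this section extends $\cF^\vee$ to a neighborhood of $z$. Hence $\cF$ extends to a lisse sheaf on $G$.

For both implications, we may now assume that $V=G$. Let $\rho$ be the representation of $\Pi$ on the stalk $M$ of $\cF$ at $0$.
Let $\alpha\in K_{d+1}$, which we push to $\pi_1(G\times G^{d+1})$ by $h\mapsto (0,h)$. It acts on the stalk of $\cC_{d+1}(\cF)$ by
$\rho(\sigma_*\alpha)$ on the factor of index $T$, and trivially on the other factors. So if $\cC_{d+1}(\cF)$ has a non-zero section,
then $M^{\Pi_{d+1}}\not=0$. As $\Pi_{d+1}$ is normal and $M$ is irreducible, $\cF$ has degree $\leq d$.

Conversely, assume that $\cF$ has degree $\leq d$. By \ref{fil2}(ii) and \eqref{worda}, we have
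\[
\Tr\ \omega_{d+1}\bigl((\rho(v_{S*}\alpha))_{S\subset T}\bigr)=r\qquad \text{for all }\alpha\in \pi_1(G\times G^{d+1}).
\]
By \ref{word}(a), the left hand side is a sum of matrix coefficients of the representation attached to $\cC_{d+1}(\cF)$.
This representation therefore has a trivial subquotient. As it is semi-simple, it has a non-zero invariant.

\begin{prop}\label{cube3}
We keep the assumptions of \eqref{cube1}, let $d\geq 1$ and put $N=n(d+2)$. If $\cF$ does not have degree $\leq d$, then
\[
\rH^i_c(V^{[d+1]},\cC_{d+1}(\cF))=0\qquad \text{for } i>2N-2.
\]
\end{prop}

We put $\cA=\cC_d(\cF)$. The projection $f\colon V^{[d]}\rightarrow G^d$ is smooth, and its fibers are dense open subschemes of $G$.
The morphism $(x,h,h_{d+1})\mapsto ((x+h_{d+1},h),(x,h))$ induces identifications
\begin{equation}\label{cube3a}
V^{[d+1]}\simeq V^{[d]}\times_{G^d}V^{[d]},\qquad \cC_{d+1}(\cF)\simeq \pr_1^*\cA\otimes \pr_2^*\cA^\vee.
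\end{equation}
Let $B$ be a dense open subscheme of $G^d$ over which $\cE=\rR^{2n}f_!\cA(n)$ and $\rR^{2n}f_!\cA^\vee$ are lisse.
By Poincar\'e duality, we have a morphism $\cA\rightarrow f^*\cE$ whose restriction to each geometric fiber of $f$ is the projection
onto the maximal constant quotient. As $\cA$ is semi-simple, $f^*\cE$ is a direct factor of $\cA$ over $f^{-1}(B)$.
So, above $B$, the pull-back of $\cE\otimes \cE^\vee$ is a direct factor of $\cC_{d+1}(\cF)$. The latter has no non-zero section over
any dense open subscheme, by \ref{cube2}. Hence $\cE|B=0$. The same argument for $\cF^\vee$ shows that $\rR^{2n}f_!\cA^\vee$ vanishes
on $B$.

By \eqref{cube3a} and the K\"unneth formula, the direct image with compact support of $\cC_{d+1}(\cF)$ on $B$ is concentrated in degrees
$\leq 4n-2$. So the part of $V^{[d+1]}$ above $B$ has no cohomology with compact support in degrees $>2nd+4n-2=2N-2$.
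The same holds for its complement, which has dimension $\leq N-1$. The proposition follows by excision.

\section{Gowers norms of trace functions}\label{norm}

\subsection{}\label{norm1}
In this section, $G$ is an algebraic group of dimension $n\geq 1$ over $k$, $V$ a dense open subscheme of $G$, $\cF$ a lisse sheaf of
rank $r$ on $V$ which is pointwise pure of weight $0$, and $d\geq 1$ an integer. The degree of $\cF$ is by definition that of its
pull-back to $V_\ok$. We denote by $t_\cF\colon G(k)\rightarrow \mC$ the trace function of $\cF$, extended by zero.
We have $|t_\cF|\leq r$, and $t_{\cF^\vee}$ is the complex conjugate of $t_\cF$. We put
\[
b_d(\cF)=\sum_i\dim \rH^i_c(V^{[d+1]}_\ok,\cC_{d+1}(\cF)).
\]

\begin{teo}\label{norm2}
Assume that $\cF$ is geometrically irreducible.

{\rm (i)}\ If $\cF$ does not have degree $\leq d$, then
\[
\|t_\cF\|_{U^{d+1}}^{2^{d+1}}\leq \frac{b_d(\cF)}q\Bigl(\frac{q^n}{|G(k)|}\Bigr)^{d+2}.
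\]

{\rm (ii)}\ If $\cF$ has degree $\leq d$, then
\[
\|t_\cF\|_{U^{d+1}}\geq r^{1-2^{d+1}}\,\mE_{x\in G(k)}|t_\cF(x)|^2.
\]

In particular, let $t_m$ be the trace function of $\cF$ over the extension of degree $m$ of $k$. Then
$\|t_m\|_{U^{d+1}}^{2^{d+1}}=O(q^{-m})$ in case {\rm (i)}, and $\liminf_m\|t_m\|_{U^{d+1}}\geq r^{1-2^{d+1}}$ in case {\rm (ii)}.
\end{teo}

(i) By \eqref{gowersa}, $|G(k)|^{d+2}\|t_\cF\|_{U^{d+1}}^{2^{d+1}}$ is the sum over $V^{[d+1]}(k)$ of the trace function of
$\cC_{d+1}(\cF)$. This sheaf is pure of weight $0$, so its cohomology with compact support in degree $i$ has weights $\leq i$
(\cite{del} 3.3.4). By the trace formula and \ref{cube3}, the sum is at most $b_d(\cF)q^{n(d+2)-1}$.

(ii) The kernel of $\pi_1(V)\rightarrow \pi_1(G)$ is also the kernel of $\pi_1(V_\ok)\rightarrow \pi_1(G_\ok)$. So $\cF$ extends to a
lisse sheaf on $G$. Let $\rho$ be the corresponding representation of $\pi_1(G)$, $\widetilde t$ its trace function and
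$\Gamma=\rho(\Pi)$. The determinant of $\rho$ has finite order on $\Pi$ (\cite{del} 1.3.4). Hence $\Gamma$ is finite, by \ref{sh2}.
It preserves a positive definite hermitian form, which is unique up to a scalar. The Frobenius elements of the points of $G(k)$ all
lie in one coset of $\Gamma$ and normalize $\Gamma$, so they are similitudes with the same ratio. There is nothing to prove if $V(k)$
is empty. Otherwise, this ratio is $1$ by purity.

Let $x_1,\dots,x_m$ be the points of $G(k)$, and let $\alpha\in \pi_1(G^m)$ be a Frobenius element of the point $(x_1,\dots,x_m)$.
For $a\in \mZ^m$, we put $f(a)=\rho(f_\alpha(a))$. It is a unitary matrix in an orthonormal basis, and
\[
\Tr f(a)=\widetilde t(a_1x_1+\dots+a_mx_m).
\]
By \ref{fil2}(iii), the differences of order $1$ of $f$ lie in $\Gamma$, and those of order $d+1$ are trivial.
By \ref{period}, there is then a finite quotient $B$ of $\mZ^m$ through which both $f$ and the surjection $\mZ^m\rightarrow G(k)$
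factor. We consider $t_\cF$ and $\widetilde t$ as functions on $B$.

Put $T=[d+1]$. By \eqref{worda} and \ref{word}(a), the matrix $f(a+b_T)$ is the product, in a fixed order, of the $2^{d+1}-1$ matrices
$f(a+b_S)^{\pm1}$ for $S\not=T$. Taking traces, we write $\widetilde t(a+b_T)$ as a sum of $r^{2^{d+1}-1}$ products
$\prod_{S\not=T}u_S(a+b_S)$, where the $u_S$ are entries of $f$ or of $f^{-1}$. In particular, $|u_S|\leq 1$. By \eqref{gowersb}, we get
\[
\mE\,|t_\cF|^2=\mE_{a,b}\ \overline{t_\cF(a+b_T)}\ \widetilde t(a+b_T)\leq r^{2^{d+1}-1}\,\|t_\cF\|_{U^{d+1}}.
\]

Finally, $b_d(\cF)$ is unchanged by extension of $k$. Over the extension of degree $m$, the number of points of $G$ and the sum of
$|t_m|^2$ are both equal to $q^{mn}+O(q^{m(n-1/2)})$, by the trace formula, (\cite{del} 3.3.4) and Schur's lemma.
The last assertion follows.

\subsection{}\label{norm3}
We recall from (\cite{qst} \S~1 and Theorem 1.1) the properties of the {\em complexity} $c(K)$ of a bounded constructible complex $K$
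on an affine space. It is the maximum, over $m$, of the sum of the Betti numbers of the restriction of $K$, extended by zero to the
projective space, to a generic linear subspace of dimension $m$. So it is a geometric invariant, it bounds the generic rank of $K$ and
the sum of its Betti numbers with compact support, and it does not increase when we pass to a shift or to a direct factor.
The complexities of the Verdier dual ${\rm D}(K)$, of a tensor product $K\otimes K'$ and of the pull-back of $K$ by a linear map are
bounded in terms of $c(K)$, $c(K')$ and the dimensions of the affine spaces alone.

When $G=\mA^n_k$, we denote by $\iota\colon V\rightarrow \mA^n_k$ the inclusion and put $c(\cF)=c(\iota_!\cF)$.

\begin{teo}\label{norm4}
For all integers $n,d,c\geq 1$, there exists a constant $C$, depending only on $n$, $d$ and $c$, with the following property.
Let $k$ be any finite field, $G=\mA^n_k$, and $\cF$ a geometrically irreducible sheaf as in \eqref{norm1} such that $c(\cF)\leq c$.

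{\rm (i)}\ If $\cF$ is not geometrically trivialized by the Lang torsor of any Lang datum of length $\leq d$, then
$\|t_\cF\|_{U^{d+1}}^{2^{d+1}}\leq C/q$.

{\rm (ii)}\ In the opposite case, and if $q\geq C$, then $\|t_\cF\|_{U^{d+1}}\geq 1/C$. Moreover, there exists a map
$P\colon k^n\rightarrow \mR/\mZ$, all of whose differences of order $d+1$ vanish, such that
\[
\bigl|\mE_{x\in k^n}\,t_\cF(x)\exp(-2\pi iP(x))\bigr|\geq 1/C.
\]
\end{teo}

Put $K=\iota_!\cF$. As $\cF^\vee$ is a direct factor of $\cF\otimes \cF^\vee\otimes \cF^\vee$, the sheaf $\iota_!(\cF^\vee)$ is
geometrically a direct factor of a shift of $K\otimes {\rm D}(K)\otimes {\rm D}(K)$. The extension by zero of $\cC_{d+1}(\cF)$ is the
tensor product of the $v_S^*(\iota_!\cF_S)$. By \ref{norm3}, the rank $r$, the number $b_d(\cF)$ and the Betti numbers with compact
support of $\cF\otimes \cF^\vee$ are therefore bounded in terms of $n$, $d$ and $c$. In particular, $\mE|t_\cF|^2\geq 1/2$ if $q$ is
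large enough in terms of $n$ and $c$. Assertion (i) and the first part of (ii) then follow from \ref{sh3} and \ref{norm2}.

It remains to find $P$. If $r=1$, the proof of \ref{norm2}(ii) shows that $\widetilde t=\exp(2\pi iP)$, where the differences of order
$d+1$ of $P$ vanish. The correlation is then equal to $\mE|t_\cF|^2$. If $r>1$, then $p\leq r\leq c$ by \ref{sh3}.
We use the theorem of Tao and Ziegler \cite{tz}~: for all $p$, $d$ and $\delta>0$, there exists $\varepsilon>0$ such that every function
on a finite dimensional $\mF_p$-vector space, bounded by $1$ and of $U^{d+1}$-norm $\geq \delta$, has correlation $\geq \varepsilon$
with $\exp(2\pi iP)$ for some map $P$ to $\mR/\mZ$ whose differences of order $d+1$ vanish. We apply it to $t_\cF/r$.
As only finitely many $p$ occur, the resulting constant depends only on $n$, $d$ and $c$.

\begin{cor}\label{norm5}
Let $G=\mA^n_k$, and let $\cF$ be any sheaf as in \eqref{norm1} such that $c(\cF)\leq c$. Let $\cF_1,\dots,\cF_m$ be those
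Jordan--H\"older factors of $\cF$, counted with multiplicities, that are geometrically irreducible of degree $\leq d$. Then
\[
\Bigl\|t_\cF-\sum_{i=1}^mt_{\cF_i}\Bigr\|_{U^{d+1}}^{2^{d+1}}\leq \frac{C'}q,
\]
where $C'$ depends only on $n$, $d$ and $c$.
\end{cor}

The sheaf $\cF$ is geometrically semi-simple (\cite{del} 3.4.1). So each of its Jordan--H\"older factors $\cG$ has complexity $\leq c$,
and there are at most $c$ of them. A Frobenius element of a point of $V(k)$ permutes transitively the geometric isotypic components of
$\cG$. If there are several, then $t_\cG=0$. If there is only one, then $\cG$ is geometrically irreducible. Indeed, a lift of the
Frobenius of $k$ acts projectively on the multiplicity space, and a line fixed by it defines a subsheaf of $\cG$.
We conclude by \ref{sh3}, \ref{norm4}(i) and the triangle inequality.

\begin{remas}\label{norm6}
(i)\ The saving $q^{-1}$ is optimal for $G=\mA^1$. Indeed, \eqref{gowersa} is an average over $h_{d+1}$ of non-negative terms, and the
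term $h_{d+1}=0$ gives $\|t\|_{U^{d+1}}^{2^{d+1}}\geq q^{-1}(\mE|t|^2)^{2^d}$ for every function $t$ on $k$.

(ii)\ Let $G=\mA^1$ and $p>d$. Consider an irreducible sheaf of degree $\leq d$ whose rank and Swan conductor at infinity are $<p$.
It has rank $1$ by \ref{sh3}, and it is the Artin--Schreier sheaf of a reduced polynomial by \ref{aff7}. The exponents $a$ of this
polynomial are $<p$, so $a=s(a)\leq d$. These are the exceptional sheaves of (\cite{fkm} 1.4). For the other sheaves of degree
$\leq d$, the bound of loc. cit. over $\mF_p$ is trivial.

(iii)\ When $r>1$, the correlation of $t_\cF$ with the trace function of a sheaf of rank $1$, weight $0$ and bounded complexity is
$O(q^{-1/2})$, by \ref{norm3} and (\cite{del} 3.3.4). So, for large $q$, the polynomial phase in \ref{norm4}(ii) cannot be such a trace
function. The sheaves of \ref{sh4}(ii) thus show that, over general finite fields, the obstructions to uniformity cannot be described by
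sheaves of rank $1$ and bounded complexity.
\end{remas}

\end{document}
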